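\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\gain}{gain}

\title{Sharper separators in string graphs and their generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak showed that string
graphs with $m$ edges have separators of size $O(\sqrt m\,)$, and that graphs
excluding the $1$-subdivision of $K_h$ as an induced minor have separators of
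size $O(h\log h\cdot\sqrt m\,)$. We bring the first bound down to
$4.83\sqrt m$, by a short elementary argument, and the second one to
$O(h\sqrt m\,)$, which is tight. For curves on a surface of genus $g\ge1$ this
gives the tight bound $O(\sqrt{gm}\,)$.
\end{abstract}

Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and $m$ edges.
We call $S\subseteq V$ a \emph{separator} if no component of $G-S$ has more
than $\frac23n$ vertices; equivalently, the components can be divided into two
groups with at most $\frac23n$ vertices each. A \emph{string graph} is a graph
whose vertices can be represented by curves in the plane so that two vertices
are adjacent exactly when their curves meet.

Fox and Pach \cite{FP} found separators of size $O(m^{3/4}\sqrt{\log m}\,)$ in
string graphs and conjectured that $O(\sqrt m\,)$ is the truth. Matou\v sek
\cite{Mat} reached $O(\sqrt m\log m)$ by means of multicommodity flows. Lee
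\cite{Lee} published a proof of the conjecture, and Korhonen and Lokshtanov
\cite{KL} extended it to wider classes, but an error was later discovered in
Lee's argument. The conjecture was proved by Davies, Rz\k{a}\.zewski,
Spalding-Jamieson, and Walczak \cite{DRSW}, again through flows and metric
embeddings.

Their theorem is more general. An \emph{induced minor} of $G$ is a graph
obtained from $G$ by deleting vertices and contracting edges. Let $H^{(1)}$ be
the graph $H$ with every edge subdivided once. No string graph has $K_5^{(1)}$
as an induced minor, and it is shown in \cite{DRSW} that excluding $K_h^{(1)}$
forces a separator of size $O(h\log h\cdot\sqrt m\,)$. For an excluded induced
minor with $h$ vertices and $e\ge h$ edges, the method yields
$O(\log h\cdot\sqrt{em}\,)$; also see \cite{LS}.

The order $\sqrt m$ cannot be lowered, so what remains is the factor in front of
it. For string graphs, the constants stated along the main proof in \cite{DRSW}
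multiply to more than $10^7$. We prove the following.

\begin{theorem}\label{t:plane}
A string graph with $m\ge1$ edges has a separator of size at most
$(2+2\sqrt2\,)\sqrt m<4.83\sqrt m$.
\end{theorem}

In the general setting we determine the factor up to an absolute constant. All
logarithms are binary.

\begin{theorem}\label{t:main}
Let $H$ be a graph with $h$ vertices and at most $e$ edges, where
$h\le e\le h^2$. If $G$ has $m\ge1$ edges and $H^{(1)}$ is not an induced minor
of $G$, then $G$ has a separator of size
\[
O\Bigl(\sqrt{e\log(2h^2/e)}\cdot\sqrt m\,\Bigr).
\]
In particular, it has one of size $O(h\sqrt m\,)$.
\end{theorem}

Thus the factor $\log h$ disappears for dense $H$, and it is replaced by
$O(\sqrt{\log h}\,)$ for sparse $H$. As a function of $h$ and $e$, the bound is
best possible. Since $H$ is an induced minor of $H^{(1)}$, the theorem also
applies when $H$ itself is excluded.

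Theorem~\ref{t:plane} is proved without flows. We run the planar separator
argument of Lipton and Tarjan \cite{LT} with the degree of a vertex as its
length, and with Lemma~\ref{l:two} in place of their fundamental cycle.

The closest relative of Theorem~\ref{t:main} is the bound $O(h\sqrt n\,)$ for
$K_h$-minor-free graphs. It was conjectured by Alon, Seymour, and Thomas
\cite{AST} and recently proved by Lin \cite{Lin} and by Conroy, Le, and
Spalding-Jamieson \cite{CLS}. Both proofs rest on a short walk that hits given
large sets in an expander, and it is asked in \cite{CLS} whether this tool helps
for induced minors. We use their argument in step~3 of Lemma~\ref{l:link}. The
additional difficulty with induced minors is that a branch set can be approached
only through vertices adjacent to no other branch set, and one new branch set
may spoil many such vertices. The rest of the proof, notably
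Lemmas~\ref{l:scale} and~\ref{l:ports}, serves to control this damage.

We begin with the geometric consequences of Theorem~\ref{t:main} and with its
tightness.

\heading{Surfaces and region intersection graphs. }
A set of vertices is \emph{connected} if it is nonempty and induces a connected
subgraph. Following \cite{Lee}, $G$ is a \emph{region intersection graph} over
a graph $G_0$ if there are connected sets $R_v\subseteq V(G_0)$, $v\in V$, such
that distinct $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$.

An intersection graph of curves $\gamma_v$ on a closed surface is a region
intersection graph over a graph embedded in that surface. Indeed, take a fine
triangulation, and let $R_v$ consist of the vertices of all closed triangles
that meet $\gamma_v$. By compactness, disjoint curves get disjoint regions once
the triangles are small enough.

\begin{corollary}\label{c:}
Let $G$ have $m\ge1$ edges. If $G$ is a region intersection graph over a
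$K_h$-minor-free graph, it has a separator of size $O(h\sqrt m\,)$. If $G$ is an
intersection graph of curves on a surface of Euler genus $g$, it has a separator
of size $O(\sqrt{(g+1)m}\,)$.
\end{corollary}

\begin{proof}
We recall an observation from \cite{Lee}: if $H^{(1)}$ is an induced minor of a
region intersection graph over $G_0$, then $H$ is a minor of $G_0$. To see this,
replace each branch set by the union of its regions. The unions for the vertices
of $H$ are connected and pairwise disjoint. The union for an edge $uv$ is
connected, meets those for $u$ and $v$, and meets no other union, so it supplies
a path representing $uv$.

Now Theorem~\ref{t:main} gives the first claim. The second follows because, by
Euler's formula, graphs of Euler genus $g$ have no $K_h$ minor for some
$h=O(\sqrt{g+1}\,)$.
\end{proof}

Matching lower bounds come from expanders, as in \cite{AST}. Let $G_0$ be a
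cubic expander with $n_0$ vertices, and let $G$ be the intersection graph of the
edges of $G_0$, each taken $t$ times. Then $n=\frac32n_0t$ and
$m=\Theta(n_0t^2)$. A set of $\varepsilon n_0t$ vertices of $G$ contains all
copies of at most $\varepsilon n_0$ edges, and after these edges are deleted,
one component of $G_0$ still has all but $O(\varepsilon n_0)$ of the edges.
Hence every separator of $G$ has size $\Omega(n_0t)=\Omega(\sqrt{n_0m}\,)$. If
$n_0$ is a small constant multiple of $h^2$, then $G_0$ has too few edges for a
$K_h$ minor. If it is a small constant multiple of $g$, then $G_0$ embeds in the
surface. So Corollary~\ref{c:} is tight, with $m$ arbitrarily large.

For Theorem~\ref{t:main} we count minors (compare \cite{KN}). Let $h$ be large.
We may assume $2h\le e\le h^2/8$, since otherwise we can decrease $h$ or $e$ by
a constant factor and add isolated vertices to $H$ at the end. There are at
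least $(h^2/4e)^eh^{-h}$ nonisomorphic graphs with $h$ vertices and $e$ edges.
By concavity in $e$ we have $e\log(h^2/4e)\ge\frac32h\log h$, so this number is
$2^{\Omega(e\log(2h^2/e))}$. On the other hand, $G_0$ has at most
$2^{n_0}3^{3n_0/2}$ minors. Thus, for some $n_0=\Omega(e\log(2h^2/e))$, one of
these graphs $H$ is not a minor of $G_0$, and then $H^{(1)}$ is not an induced
minor of $G$.

\heading{Masses, weights, and levels. }
For the sake of induction, we prove both theorems in a more flexible form. The
vertices carry \emph{masses} $\mu(v)\in[0,\frac23]$ with sum at most $1$, and we
look for a \emph{$\mu$-separator}, a set whose deletion leaves only components
of mass at most $\frac23$. The case $\mu\equiv1/n$ gives the theorems.

For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a
neighbor in $U$, and let $N[U]:=U\cup N(U)$. Besides masses, we will use
positive \emph{weights} $w(v)$. The weight of a set or of a path is the sum of
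the weights of all its vertices. A function $f\colon U\to\R\cup\{\infty\}$ is
\emph{Lipschitz} if $f(v)\le f(u)+w(v)$ for all adjacent $u,v\in U$. An example
is the least weight of a path in $G[U]$ from a fixed set to $v$. For $t\in\R$,
such a function partitions $U$ into
\[
A_t:=\{v: f(v)<t\},\quad S_t:=\{v: f(v)-w(v)<t\le f(v)\},\quad
B_t:=\{v: t\le f(v)-w(v)\}.
\]
No edge joins $A_t$ to $B_t$. A vertex $v$ lies in $S_t$ for a set of $t$ of
measure at most $w(v)$, and so
\begin{equation}\label{e:levels}
\int_a^b|S_t|\,dt\le w\Bigl(\bigcup_{a<t<b}S_t\Bigr).
\end{equation}

\heading{Two paths in string graphs. }
The next lemma contains all the topology needed for Theorem~\ref{t:plane}.
Separators of this shape were found for unit disk graphs by Harb, Huang, and
Zheng \cite{HHZ}.

\begin{lemma}\label{l:two}
Let $G$ be a connected string graph, let $\rho\in V$, and for every $v\in V$ let
$P_v$ be the vertex set of a path from $\rho$ to $v$. Then $N[P_u\cup P_v]$ is a
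$\mu$-separator for some $u,v\in V$.
\end{lemma}

\begin{proof}
Represent $G$ by regions $R_v$ in a planar graph $G_0$, and write
$R(U):=\bigcup_{v\in U}R_v$. We may assume that the regions cover $V(G_0)$, that
$G_0$ has at least four vertices (attach leaves to a region), and that $G_0$ is
a triangulation of the sphere (add edges).

Fix $x_0\in R_\rho$. For every vertex $x$ of $G_0$ choose $v(x)$ with
$x\in R_{v(x)}$, and let $Q_x$ be the edge set of a path from $x_0$ to $x$
inside $R(P_{v(x)})$. For an edge $xy$ of $G_0$, the symmetric difference
$Z_{xy}$ of $Q_x$, $Q_y$, and $\{xy\}$ has all degrees even. So there is a
coloring $\chi_{xy}$ of the faces by elements of $\Z_2$ that changes exactly
across the edges of $Z_{xy}$.

Suppose the lemma fails. Then $G-N[P_{v(x)}\cup P_{v(y)}]$ has a component
$C_{xy}$ of mass greater than $\frac23$. The set $R(C_{xy})$ is connected, and
it avoids $x$, $y$, and all ends of the edges of $Z_{xy}$. Hence all faces with
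a vertex in $R(C_{xy})$ have the same color under $\chi_{xy}$. Swapping the
colors if necessary, we make this color $0$.

Consider a face $\tau=xyz$. The sum $\chi_{xy}+\chi_{yz}+\chi_{zx}$ changes
exactly across the three sides of $\tau$. The components $C_{xy},C_{yz},C_{zx}$
have a common vertex $u$, because of their masses. A vertex of $R_u$ is not a
corner of $\tau$, and the sum vanishes on the faces around it. Therefore the sum
is the indicator function of $\tau$.

Now add these identities over all faces $\tau$. Every $\chi_{xy}$ occurs twice,
so the total is $0$. But the indicator functions add up to $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Let $c:=2+2\sqrt2$, so that $c=4+4/c$. We find a $\mu$-separator of size at most
$c\sqrt m$ by induction on $n$. For $m=0$ the empty set will do. Only one
component can have mass over $\frac23$, so we assume that $G$ is connected and
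$m\ge1$. Put $\Delta:=2\sqrt m/c$. If some vertex has degree at least $\Delta$,
we delete it and use induction, since $1+c\sqrt{m-\Delta}\le c\sqrt m$. So the
weights $w(v):=\deg v$ satisfy $1\le w(v)<\Delta$.

Fix a vertex $\rho$, let $P_v$ be a path of least weight from $\rho$ to $v$, and
let $f(v):=w(P_v)$. Choose $t_0$ so that each of the sets $\{f<t_0\}$ and
$\{f>t_0\}$ has mass at most $\frac12$. Let $a:=t_0-\xi$ and $b:=t_0+\xi$, with
$\xi$ uniformly random in $[0,\sqrt m\,]$. Since $w(V)=2m$, the expectation of
$|S_a|+|S_b|$ is at most $2\sqrt m$ by \eqref{e:levels}. The expectation of
$2(b-a)$ is $2\sqrt m$. So we can fix $\xi$ with
\[
|S_a|+|S_b|+2(b-a)\le4\sqrt m .
\]
Each component of $G-(S_a\cup S_b)$ lies in $A_a$, in $B_b$, or in
$U:=B_a\cap A_b$. The first two sets have mass at most $\frac12$, so we may
assume $U\ne\emptyset$. The set $A_b$ contains $P_v$ for every $v\in A_b$, and
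thus Lemma~\ref{l:two} applies to $G[A_b]$. It provides $u,v\in A_b$ such that
\[
S:=S_a\cup S_b\cup\bigl(U\cap N[P_u\cup P_v]\bigr)
\]
is a $\mu$-separator of $G$.

We claim that $|U\cap N[P_v]|\le b-a+\Delta$. Vertices of $A_a$ have no
neighbors in $U$, so only the final segment $P':=P_v\setminus A_a$ matters.
Suppose it is nonempty and starts at $x$. Then $w(P')=f(v)-f(x)+w(x)$, and
$N[P']\setminus\{x\}$ has at most $w(P')$ vertices. If $x\notin U$, we use
$w(P')\le b-a+\Delta$. If $x\in U$, then $f(x)-w(x)\ge a$, and so
$w(P')+1\le b-a+\Delta$. This proves the claim. The same holds for $P_u$, and
hence $|S|\le4\sqrt m+2\Delta=c\sqrt m$.
\end{proof}

\heading{Induced minors and separators. }
From now on the weights are $w(v):=\deg v+1$, so that $|N[U]|\le w(U)$ for all
$U$. Given integers $1\le d\le h$ and a large absolute constant $c_0$, put
\[
M:=w(V),\qquad \lambda:=\log\frac{2h}d,\qquad K:=c_0hd\lambda,\qquad
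s:=\sqrt{KM},\qquad L:=\frac Ms=\frac sK .
\]

\begin{proposition}\label{p:}
Let $H$ have $h$ vertices and maximum degree at most $d$. Let $G$ be a nonempty
graph such that
\begin{enumerate}
\item[\rm(i)] $w(v)\le L$ for all $v\in V$, and
\item[\rm(ii)] whenever $|S|\le10s$, the graph $G-S$ has a component of weight
greater than $\frac23M$.
\end{enumerate}
Then $H^{(1)}$ is an induced minor of $G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} from Proposition~\ref{p:}]
First let $H$ be as in the proposition. We show by induction on $n$ that a graph
with no induced minor $H^{(1)}$ has a $\mu$-separator of size at most
$60\sqrt{KM}$. If (i) fails, we delete the offending vertex and use
$\sqrt{K(M-L)}\le s-\frac12$. If (ii) fails for a set $S$, we delete $S$ and
apply induction to the component of largest mass; here
$10s+60\sqrt{2/3}\,s\le60s$. Isolated vertices can be ignored, so $M\le4m$, and
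the separator has size $O(\sqrt{hd\lambda m}\,)$.

Now let $H$ be as in the theorem, and put $d_0:=\lceil e/h\rceil$. Replace each
vertex of degree $k\ge1$ by a path with $\lceil k/d_0\rceil$ vertices, each of
which takes over at most $d_0$ of its edges. After adding isolated vertices, we
get a graph $H'$ with $3h$ vertices and maximum degree at most
$d:=d_0+2\le3h$. Contracting the subdivided paths shows that $H^{(1)}$ is an
induced minor of $(H')^{(1)}$. It remains to apply the previous paragraph to
$H'$ and to note that $e/h\le d\le4e/h$.
\end{proof}

The rest of the paper proves Proposition~\ref{p:}, so we assume (i) and (ii).
The component in (ii) is called the \emph{giant} component. Note that $L\ge1$,
and thus $s\ge K\ge c_0\ge6$. The constants hidden in $O(\cdot)$ below do not
depend on $c_0$.

\heading{A rank function. }
We measure a set by the cost of cutting it off from the bulk of $G$. Call
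$U\subseteq V$ \emph{big} if $w(U)>M/2$, put $\varphi(U):=|N(U)|+w(U)/L$, and
define the \emph{rank} of $X\subseteq V$ by
\[
r(X):=\min\bigl(\{5s\}\cup\{\varphi(U): U\text{ big},\ U\cap X=\emptyset\}\bigr).
\]
Without the term $w(U)/L$, this is essentially the rank function of a tangle, due
to Robertson and Seymour \cite{RS}. The extra term will give us short paths.

Let $U$ and $U'$ be big sets with $|N(U)|,|N(U')|\le5s$. The giant component of
$G-(N(U)\cup N(U'))$ meets both of them, and so it is contained in both. Hence
\begin{equation}\label{e:big}
w(U\cap U')>\tfrac23M .
\end{equation}
In particular, $w(U)>\frac23M$.

The function $r$ is nondecreasing, with $r(\emptyset)\le\varphi(V)=s$ and
$r(V)=5s$. It is also submodular, that is,
$r(X\cup X')+r(X\cap X')\le r(X)+r(X')$. If $r(X)$ or $r(X')$ equals $5s$, this
follows from monotonicity. Otherwise, let $U$ and $U'$ attain the two ranks.
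Then $U\cap U'$ is big and avoids $X\cup X'$, while $U\cup U'$ is big and avoids
$X\cap X'$; and $\varphi$ is submodular because $U\mapsto|N[U]|$ is. Finally,
adding a vertex $v$ to $X$ raises the rank by at most $1$, since if $U$ attains
$r(X)$, then $U\setminus\{v\}$ is still big by \eqref{e:big} and $L\le M/6$.

We write $r(Z\mid X):=r(X\cup Z)-r(X)$. By the above, this quantity is at most
$|Z|$, it is subadditive in $Z$, and it does not increase when $X$ grows. If
$F_1,\dots,F_k$ are disjoint subsets of $X$ with union $F$, then adding them to
$X\setminus F$ one by one gives
\begin{equation}\label{e:super}
r(F\mid X\setminus F)\ge\sum_{i=1}^k r(F_i\mid X\setminus F_i).
\end{equation}

\begin{lemma}\label{l:link}
Let $r(X)<5s$, and let $F_1,\dots,F_k$ be disjoint subsets of $X$ with
$r(F_i\mid X\setminus F_i)\ge q>0$ for all $i$. Then $kq<5s$, and there is a
connected set $T$ such that $T\cap X$ consists of exactly one vertex of each
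$F_i$, and
\[
w(T)=O\Bigl(kL\log\frac{10s}{kq}\Bigr).
\]
\end{lemma}

\begin{proof}
For $I\subseteq[k]:=\{1,\dots,k\}$ let $F_I:=\bigcup_{i\in I}F_i$. By
\eqref{e:super} we have $r(X)\ge r(X\setminus F_I)+q|I|$, and so $kq<5s$. Put
$\psi(U):=|N(U)|+w(U)/(2L)$, and let $W$ minimize $\psi$ among the big sets
disjoint from $X$. Then $\psi(W)\le r(X)<5s$, and thus $w(W)>\frac23M$. We
proceed in three steps.

\begin{enumerate}
\item \emph{Lipschitz functions on $W$ are concentrated.}
Let $(A,S,B)$ be a partition of $W$ with no edge between $A$ and $B$ and with
$w(A)\le M/2$. Then
\begin{equation}\label{e:exp}
|S|\ge w(A\cup S)/(2L).
\end{equation}
Otherwise $|S|<s/2$, the giant component of $G-(N(W)\cup S)$ lies in $B$, and
$B$ is a big set with $\psi(B)\le\psi(W)+|S|-w(A\cup S)/(2L)<\psi(W)$. The case
$S=\emptyset$ shows that $W$ is connected.

Expansion implies concentration in the usual way \cite{AM}. Let
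$f\colon W\to\R$ be Lipschitz, and let $\bar f$ be a median of $f$ with respect
to $w$. For $t\ge\bar f$ we have $w(B_t)\le M/2$, so \eqref{e:exp} gives
$|S_t|\ge\beta(t)/(2L)$, where $\beta(t):=w(S_t\cup B_t)$ is nonincreasing. By
\eqref{e:levels},
\[
\beta(t)\ge\int_t^{t+4L}|S_{t'}|\,dt'\ge2\beta(t+4L).
\]
Likewise, $\alpha(t):=w(A_t\cup S_t)$ satisfies $\alpha(t)\ge2\alpha(t-4L)$ for
$t\le\bar f$. So for $j=0,1,\dots$, the vertices with $|f(v)-\bar f|\ge4jL$ have
total weight at most $2^{1-j}M$. Now let $\kappa\ge1$, let $\nu$ be a
probability measure on $W$ with $\nu(v)\le\kappa w(v)/M$ for all $v$, and let
$\nu(f)$ denote the mean of $f$. Then
\begin{equation}\label{e:conc}
|\nu(f)-\bar f|\le4L\sum_{j\ge0}\min(1,2^{1-j}\kappa)\le4L(4+\log\kappa).
\end{equation}

\item \emph{A large part of $W$ is close to the $F_i$.}
Let $D_i$ be the set of vertices of $W$ reachable by a path of weight at most
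$3L$ that starts in $F_i$ and has no other vertex in $X$. We claim that
$D_I:=\bigcup_{i\in I}D_i$ satisfies
\begin{equation}\label{e:hall}
w(D_I)\ge qL|I|/30\qquad\text{for all }I\subseteq[k].
\end{equation}
Let $U'$ attain $r(X\setminus F_I)$, and put $U:=U'\cup W$. By \eqref{e:big},
$U'\cap W$ is big, and it avoids $X$. Hence
$\varphi(U'\cap W)\ge r(X)\ge\varphi(U')+q|I|$. Submodularity of $\varphi$ now
gives $\varphi(U)\le\varphi(W)-q|I|$, or equivalently,
\begin{equation}\label{e:gap}
\psi(W)-\psi(U)\ge q|I|+w(U\setminus W)/(2L).
\end{equation}
For $v\in U$, let $f(v)$ be the least weight of a path in $G[U]$ from $U\cap X$
to $v$, or $\infty$ if there is none. Consider the levels of this function, and
put $Q:=U\setminus B_{2L}$. We have $U\cap X\subseteq F_I$ and $f\le3L$ on $Q$,
so $Q\cap W\subseteq D_I$.

If $B_{2L}$ is not big, then $w(Q\cap W)\ge M/6=sL/6\ge qL|I|/30$. Otherwise,
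for $0<t\le2L$, the set $B_t$ is big and avoids $X$, and
$N(B_t)\subseteq N(U)\cup S_t$. Thus $\psi(W)\le\psi(B_t)\le\psi(U)+|S_t|$. By
\eqref{e:levels} and \eqref{e:gap},
\[
w(Q)\ge\int_0^{2L}|S_t|\,dt\ge2qL|I|+w(U\setminus W),
\]
so $w(Q\cap W)\ge2qL|I|$. This proves \eqref{e:hall}.

By \eqref{e:hall} and the max-flow min-cut theorem, there are probability
measures $\nu_i$ supported on $D_i$ with $\sum_i\nu_i(v)\le30w(v)/(qL)$ for all
$v\in W$. For $I\ne\emptyset$, let $\nu_I$ be the average of the $\nu_i$ with
$i\in I$. By \eqref{e:conc}, every Lipschitz $f\colon W\to\R$ satisfies
\[
|\nu_I(f)-\bar f|\le\varepsilon_{|I|},\qquad\text{where }
\varepsilon_j:=4L\Bigl(4+\log\frac{30s}{qj}\Bigr).
\]

\item \emph{A light connected set meets all the $D_i$.}
This is the transport argument of \cite{Lin,CLS}, written in dual form. For
$I\subseteq[k]$ and $v\in W$, let $f_I(v)$ be the least weight of a connected
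subset of $W$ that contains $v$ and meets every $D_i$ with $i\in I$. These
functions are Lipschitz, and $f_{I\cup\{i\}}=f_I$ on $D_i$. Let $a_j$ be the
average of the medians $\bar f_I$ over all $I$ with $|I|=j$. Then $a_0\le L$.

For $0\le j<k$, we average the identity $\nu_i(f_{I\cup\{i\}})=\nu_i(f_I)$ over
all pairs $(I,i)$ with $|I|=j$ and $i\notin I$. The left side becomes the
average of $\nu_{I'}(f_{I'})$ over $|I'|=j+1$, which is at least
$a_{j+1}-\varepsilon_{j+1}$. The right side becomes the average of
$\nu_{[k]\setminus I}(f_I)$, which is at most $a_j+\varepsilon_{k-j}$. Summing
over $j$ and using $k!\ge(k/3)^k$, we get
\[
a_k\le L+2\sum_{j=1}^k\varepsilon_j=O\Bigl(kL\log\frac{10s}{kq}\Bigr).
\]
So some connected subset of $W$ of weight at most $a_k$ meets all the $D_i$. We
obtain $T$ by attaching to it, for each $i$, one path as in the definition of
$D_i$.\qedhere
\end{enumerate}
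\end{proof}

\heading{Choosing a scale. }
A connected set of weight at most $3L$ is called \emph{small}. The neighborhood
of a small set adds at most $3L$ to the rank, but it may add much less. We set
aside a part $J$ of the graph so that the largest possible addition becomes
stable.

\begin{lemma}\label{l:scale}
There are $J\subseteq V$ and $z\ge1$ such that, with $\theta:=3L/z^2$ and
$\sigma:=s/z$, we have $r(J)+\sigma<3s$ and the following hold.
\begin{enumerate}
\item[\rm(a)] Every small $P$ disjoint from $J$ has $r(N[P]\mid J)\le\theta$.
\item[\rm(b)] If $Y\supseteq J$ and $r(Y\mid J)\le\sigma$, then some small $P$
disjoint from $Y$ has $r(N[P]\mid Y)\ge\theta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r(Y)<5s$, let $\gain(Y)$ be the maximum of $r(N[P]\mid Y)$ over all small
$P$ disjoint from $Y$. It is at most $3L$. It is positive, because
$r(V\setminus Y\mid Y)>0$ and single vertices are small.

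We construct sets $J_j$ with $\gain(J_j)\le3L/4^j$, starting from
$J_0:=\emptyset$. If there is $Y\supseteq J_j$ with $r(Y\mid J_j)\le s/2^j$ and
$\gain(Y)\le3L/4^{j+1}$, we put $J_{j+1}:=Y$. At all times $r(J_j)+s/2^j<3s$.
Since $\gain$ takes finitely many values, all positive, the construction stops
at some $j$. Then $J:=J_j$ and $z:=2^j$ are as required.
\end{proof}

We fix these $J,z,\theta,\sigma$, and we note that $\sigma/\theta=Kz/3$.

A \emph{packing} is a family $\PP$ of disjoint connected sets with no edge
between any two of them. We write $N[\PP]:=\bigcup_{P\in\PP}N[P]$. The
\emph{private rank} of a member $P\in\PP$ \emph{over} a set $Y$ is
\[
r\bigl(N[P]\bigm| Y\cup N[\PP\setminus\{P\}]\bigr).
\]
It cannot decrease when other members are removed from $\PP$. As in
\eqref{e:super}, for every $\PP'\subseteq\PP$, the value $r(N[\PP']\mid Y)$ is
at least the sum of the private ranks of the members of $\PP'$. We will use
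Lemma~\ref{l:link} in the following form.

\begin{lemma}\label{l:groups}
Let $\PP$ be a packing, and let $Y\supseteq J$ satisfy $r(Y\cup N[\PP])<5s$. Let
$\GG_1,\dots,\GG_k$, $k\ge2$, be disjoint subfamilies of $\PP$, each with
$j\ge1$ members, all of private rank at least $a>0$ over $Y$. Then there is a
connected set $T$, disjoint from $Y$ and from all members of $\PP$, that is
adjacent to exactly one member of each $\GG_i$ and to no other member of $\PP$.
Moreover, for an absolute constant $c_1\ge1$,
\[
r(N[T]\mid J)\le c_1k\theta\log\frac{10s}{kja}.
\]
\end{lemma}

\begin{proof}
Let $X:=Y\cup N[\PP]$ and $F(P):=X\setminus(Y\cup N[\PP\setminus\{P\}])$. The
sets $F(P)$ are disjoint, and $r(F(P)\mid X\setminus F(P))$ is the private rank
of $P$. By \eqref{e:super}, Lemma~\ref{l:link} applies to the sets
$F_i:=\bigcup_{P\in\GG_i}F(P)$ with $q=ja$. The resulting $T$ avoids $Y$. It
meets $N[P]$ for exactly one $P$ in each $\GG_i$, in a single vertex, and it
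meets $N[P]$ for no other $P\in\PP$. That vertex has a neighbor in $T$, as
$k\ge2$, and so it does not lie in $P$.

For the last claim, by Lemma~\ref{l:scale}(a) and subadditivity, it suffices to
cover $T$ by at most $1+w(T)/L$ small subsets. Root a spanning tree of $T$. If
the proper descendants of the root weigh less than $L$, then $T$ is small.
Otherwise take a deepest vertex $v$ whose proper descendants weigh at least $L$.
The subtree at each child of $v$ weighs less than $2L$, so some of these
subtrees have total weight between $L$ and $2L$. Together with $v$ they form a
small set. We delete these subtrees and repeat.
\end{proof}

\heading{Packings with large private ranks. }
Packings to which Lemma~\ref{l:groups} applies can be found greedily.

\begin{lemma}\label{l:greedy}
Let $Y_0\subseteq V$ and $a,b,\tau>0$. Let $\CC$ be a family of connected sets
$P$, each with $r(N[P]\mid Y_0)\le b$. Suppose that for every $Y\supseteq Y_0$
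with $r(Y\mid Y_0)<\tau$, some $P\in\CC$ is disjoint from $Y$ and has
$r(N[P]\mid Y)\ge2a$. Then there is a packing $\PP\subseteq\CC$ with
$|\PP|\ge\tau/(2b)$ and $r(N[\PP]\mid Y_0)\le\tau+b$, whose members avoid $Y_0$
and have private rank at least $a$ over $Y_0$.
\end{lemma}

\begin{proof}
Start with $\PP=\emptyset$, and keep adding the set provided for
$Y=Y_0\cup N[\PP]$ until $r(N[\PP]\mid Y_0)$ reaches a value $R\ge\tau$. Then
$R\le\tau+b$ and $|\PP|\le R/(2a)$. Next, as long as some member has private
rank less than $a$, remove it. Each removal lowers $r(N[\PP]\mid Y_0)$ by less
than $a$, so the final value is at least $R/2\ge\tau/2$. By subadditivity, at
least $\tau/(2b)$ members remain.
\end{proof}

A packing of small sets is not yet good enough, since linking one of its members
may use up the private rank of several others. So we merge small sets, $k_0$ at
a time, into larger ones. Put
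\[
\ell:=\log\frac{Kz^2}{d^2}\ge1,\qquad k_0:=\lceil200c_1\ell\rceil,\qquad
p:=\frac{k_0\theta}{16}\ge12c_1\ell\theta .
\]

\begin{lemma}\label{l:ports}
If $c_0$ is large enough, there is a packing $\PP_0$ with $|\PP_0|\ge20hd$ and
$r(N[\PP_0]\mid J)\le\sigma$, all of whose members have private rank at least
$p$ over $J$.
\end{lemma}

\begin{proof}
Let $\zeta:=\log(2z)$ and $b:=11c_1k_0\theta\zeta$. We have
$\ell\le\log c_0+2\lambda+2\zeta\le5\lambda\zeta\log c_0$ and $\zeta^2=O(z)$, so
$k_0\zeta=O(\lambda z\log c_0)$. Hence, for a sufficiently large absolute
constant $c_0$,
\begin{equation}\label{e:c0}
\frac{\sigma}{4b}=\frac{c_0hd\lambda z}{132c_1k_0\zeta}\ge20hd .
\end{equation}
In particular, $k_0\le\sigma/(4\theta)$ and $b\le\sigma/2$.

Consider any $Y\supseteq J$ with $r(Y\mid J)<\sigma/2$. By Lemma~\ref{l:scale},
we can apply Lemma~\ref{l:greedy} to the small sets disjoint from $J$, with
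$Y,\theta/8,\theta,\sigma/2$ in the roles of $Y_0,a,b,\tau$. We get a packing
$\QQ$ of at least $\sigma/(4\theta)$ small sets that avoid $Y$ and have private
rank at least $\theta/8$ over $Y$. It satisfies
$r(Y\cup N[\QQ])\le r(J)+\sigma+\theta<5s$.

Select $k_0$ disjoint subfamilies of $\QQ$, each of size
$j:=\lfloor\sigma/(4\theta k_0)\rfloor\ge\sigma/(8\theta k_0)$. Since
$k_0j\theta/8\ge\sigma/64$, Lemma~\ref{l:groups} yields a set $T$ with
$r(N[T]\mid J)\le c_1k_0\theta\log(640z)$. Let $P$ be the union of $T$ and the
$k_0$ members of $\QQ$ adjacent to it. Then $P$ is connected, it avoids $Y$, and
\[
r(N[P]\mid Y)\ge k_0\theta/8=2p,\qquad
r(N[P]\mid J)\le k_0\theta+c_1k_0\theta\log(640z)\le b .
\]
Since $Y$ was arbitrary, we can apply Lemma~\ref{l:greedy} once more, now to the
sets $P$ just constructed and with $J,p,b,\sigma/2$ in the roles of
$Y_0,a,b,\tau$. By \eqref{e:c0}, the resulting packing is as claimed.
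\end{proof}

\heading{Building the induced minor. }
We call the members of $\PP_0$ \emph{ports}; some of them will represent the
subdividing vertices of $H^{(1)}$. The vertices of $H$ are placed one at a time,
and a vertex that loses its access to the rest of $G$ is withdrawn and placed
again later. This scheme goes back to \cite{AST,PRS}; also see
\cite[Sec.~8]{Kri}.

\begin{proof}[Proof of Proposition~\ref{p:}]
We work in rounds, each of which creates one connected set, called a \emph{hub}.
Let $Y$ be the union of $J$ and of the sets $N[T]$ for all hubs $T$ created so
far. We maintain a packing $\PP\subseteq\PP_0$, initially $\PP_0$. A port in
$\PP$ is \emph{fresh}, \emph{open}, or \emph{closed} if it is adjacent to $0$,
$1$, or $2$ hubs, respectively; no other case will occur. Some vertices $u$ of
$H$, initially none, are \emph{placed}, each at its own hub $T_u$. Between
rounds, two conditions hold:
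\begin{itemize}
\item every fresh or open port has private rank at least $p/2$ in $\PP$ over $Y$;
\item for every placed $u$, at least $d$ open ports are adjacent to $T_u$.
\end{itemize}

In a round, we pick a vertex $v$ of $H$ that is not placed. For each placed
neighbor $u$ of $v$, we form a group of $d$ open ports adjacent to $T_u$. We
also form $5d$ disjoint groups of $d$ fresh ports each. Lemma~\ref{l:groups},
applied to these groups with $a=p/2$, gives a new hub $T$. We place $v$ at $T$
and add $N[T]$ to $Y$. This closes at most $d$ ports and opens $5d$ fresh ones.
There are between $5d$ and $6d$ groups, and $4s/p\le s/\theta\le Kz^2$, so
\begin{equation}\label{e:cost}
r(N[T]\mid J)\le6c_1d\theta\log\frac{4s}{d^2p}\le6c_1d\theta\ell\le\frac{dp}2 .
\end{equation}
Then we restore the two conditions. As long as a fresh or open port has private
rank less than $p/2$ over $Y$, we discard it from $\PP$. After that, we withdraw
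every placed vertex whose hub has fewer than $d$ open ports. The neighborhood of
its hub stays in $Y$.

We claim that at most $td$ ports are discarded in the first $t$ rounds. Consider
\[
\Phi:=r(Y\cup N[\PP])-r(J\cup N[\PP]).
\]
Initially $\Phi=0$, and enlarging $Y$ does not decrease $\Phi$. Discarding a
port lowers the first term by less than $p/2$, and it lowers the second term by
at least $p$, by Lemma~\ref{l:ports}. So it raises $\Phi$ by more than $p/2$. On
the other hand, $\Phi\le r(Y\mid J)\le tdp/2$ by submodularity and
\eqref{e:cost}. The claim follows.

Next we check that after $t<2h$ rounds, another round can be carried out. At
least $20hd-5dt-dt\ge5d^2$ fresh ports are left. Moreover,
$20hdp\le r(N[\PP_0]\mid J)\le\sigma\le s$, and so
\[
r(Y\cup N[\PP])\le r(J)+\sigma+hdp<5s ,
\]
as Lemma~\ref{l:groups} requires.

In $t$ rounds, at most $2dt$ ports cease to be open, by being closed or
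discarded. A vertex is withdrawn only after its hub has lost more than $4d$ open
ports, so there are at most $t/2$ withdrawals. Hence at least $t/2$ vertices are
placed after $t$ rounds, and all of $H$ is placed within $2h$ rounds. At that
moment we stop.

The hubs are disjoint and pairwise nonadjacent, since each of them avoids the
set $Y$ of its time. Let $uv$ be an edge of $H$, with $T_v$ created after $T_u$.
When $T_v$ was created, $u$ was already placed at $T_u$, so some port $P_{uv}$
adjacent to both $T_u$ and $T_v$ was closed in that round. Closed ports are
never discarded. Thus $P_{uv}$ has belonged to $\PP$ all along, and it is
disjoint from all hubs and adjacent to no third one. Different ports are
disjoint and nonadjacent. Contracting each of the sets $T_v$ and $P_{uv}$ to a
vertex and deleting the rest of $G$, we obtain $H^{(1)}$.
\end{proof}

\heading{Remark. }
We have no reason to believe that the constant in Theorem~\ref{t:plane} is the
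best one. Its excess over $4$ comes only from the two path vertices that
straddle the level $a$, and the same proof gives $4\sqrt m+2\Delta$ for string
graphs of maximum degree $\Delta$. Also, unlike the theorem of \cite{DRSW},
Theorem~\ref{t:main} is proved here as an existence statement only. We leave
open whether separators of this size can be found in polynomial time when $H$ is
part of the input.

\end{document}
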